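\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diam}{diam}

\title[The tangent cone and the dimension of a medial axis]{A short proof of the tangent cone and dimension theorems for a medial axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed definable set $X\subset\Rz^n$, Białożyt related the tangent cone and the dimension of the medial axis to the sets $m(a)$ of points of $X$ closest to $a$. We derive both of his theorems from one elementary minimisation. The dimension formula comes from the following observation: if the medial axis has codimension greater than $j$ near $a$, then every orthogonal projection of $m(a)$ to a $j$-dimensional subspace is convex. The proof uses neither induction nor definability, so the formula holds for all closed sets, with the Hausdorff dimension.
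\end{abstract}

\maketitle

\section{Introduction}

The medial axis $M_X$ of a closed set $X\subset\Rz^n$ consists of the points $a$ whose set $m(a)$ of closest points in $X$ is not a singleton. It owes its name to Blum \cite{Blum}, who used it to describe shapes, but its size had already been studied by Erd\H{o}s \cite{Erdos,Erdos2}. The general expectation is that the larger the sets $m(a)$ are, the smaller $M_X$ is.

Białożyt \cite{Bialozyt} made this exact for sets definable in an o-minimal structure, answering a question from \cite{Denkowski}. He first showed that the tangent cone of $M_X$ at $a$ contains $M_{m(a)}-a$ \cite[Theorem~2.4]{Bialozyt}, in analogy with a theorem of Birbrair and Siersma on conflict sets \cite{BirbrairSiersma}. He then proved that
$$\dim_a M_X+\dim m(a)=n-1$$
at generic points of $M_X$, and that the equality holds at all its points once $\dim m(a)$ is replaced by the least value taken by $\dim m$ on $M_X$ arbitrarily close to $a$ \cite[Theorems~3.5 and~3.6]{Bialozyt}. His proof of the inclusion passes through the medial axis of the graph of the distance function and relies on a result from \cite{BirbrairDenkowski}. The dimension formulas require in addition the continuity of $m$ along cells, two inductions, and upper bounds from \cite{Denkowski}.

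This paper gives a direct proof of these three theorems (Theorem~\ref{cone} and Corollaries~\ref{generic} and~\ref{local}, respectively). Its main tool is Lemma~\ref{key}, which finds a point of $M_X$ on a prescribed affine subspace. Applied to the whole space, it gives the inclusion. Applied to a family of parallel subspaces, it shows that a small medial axis forces the projections of $m(a)$ to be convex (Lemma~\ref{shadow}). As $m(a)$ itself is not convex, the dimension formula follows in a few lines, independently of the inclusion.

Several ingredients are borrowed. Lower bounds for the singular sets of semiconcave functions go back to Ambrosio, Cannarsa and Soner \cite{ACS}. The idea of finding singular points as extrema of a penalised function is taken from Albano and Cannarsa \cite{AlbanoCannarsa}, whose results on singular arcs can also be used to obtain the inclusion. Lemma~\ref{key} is a variant of their idea in which the minimisation is confined to a subspace and the penalty is that of Ekeland \cite{Ekeland}. The upper bound in Lemma~\ref{upper} is due to Erd\H{o}s \cite{Erdos2} (see \cite{Zajicek,Liang,DLZ} for refinements), and we include the short proof of Alberti and Ambrosio \cite{AlbertiAmbrosio}. The lower bounds in \cite{ACS,AlbanoCannarsa} are expressed through convex-geometric data, such as the normal cones of $\conv m(a)$, rather than through $\dim m(a)$. To our knowledge, the passage to $\dim m(a)$ by means of convex projections is new, and so is the formula for non-definable sets. It implies that $\dim M_X$ is an integer; compare \cite{ItohTanaka} for the cut locus of a point and \cite{MiuraTanaka} for the part of $M_X$ of codimension one.

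Throughout, $X$ is an arbitrary nonempty closed subset of $\Rz^n$, and
\begin{gather*}
d(a):=\min_{y\in X}\|a-y\|,\qquad m(a):=\{y\in X\mid \|a-y\|=d(a)\},\\
M_X:=\{a\in\Rz^n\mid \#m(a)>1\}.
\end{gather*}
The set $m(a)$ is nonempty, compact and contained in the sphere $\mathbb{S}(a,d(a))$ with centre $a$ and radius $d(a)$. Since $d$ is continuous and $X$ is closed, $m$ is \emph{upper semi-continuous}: if $x_\nu\to x$ and $y_\nu\in m(x_\nu)$, then the sequence $(y_\nu)$ is bounded and all its cluster points lie in $m(x)$.

We write $\conv$ and $\aff$ for the convex and affine hulls, and $P_V$ for the orthogonal projection to a linear subspace $V$. The \emph{tangent cone} $C_aE$ of a set $E$ consists of the limits of sequences $(x_\nu-a)/t_\nu$ with $x_\nu\in E$ and $t_\nu\to0^+$. By $\dim$ we mean the Hausdorff dimension, and $\dim_aE$ is the infimum of $\dim(E\cap U)$ over the neighbourhoods $U$ of $a$. We only use that $\dim$ is monotone, is stable under countable unions, does not increase under Lipschitz maps, and has the usual value on smooth submanifolds. For definable sets it is the dimension used in \cite{Bialozyt}.

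\section{The tangent cone of a medial axis}

Following Asplund \cite{Asplund}, consider the continuous function
$$f(x):=\tfrac12\big(\|x\|^2-d(x)^2\big)=\max_{y\in X}\big(\langle x,y\rangle-\tfrac12\|y\|^2\big).$$
The maximum is attained at every $y\in m(x)$, so $f(x')\geq f(x)+\langle x'-x,y\rangle$ for such $y$ and all $x'\in\Rz^n$. Taking convex combinations, we get
\begin{equation}\label{sub}
f(x')\geq f(x)+\langle x'-x,p\rangle\qquad\text{for } p\in\conv m(x).
\end{equation}
Adding to this the same inequality with $x$ and $x'$ interchanged gives
\begin{equation}\label{mon}
\langle x'-x,p'-p\rangle\geq0\qquad\text{for } p\in\conv m(x),\ p'\in\conv m(x').
\end{equation}

The next lemma is our only source of points of $M_X$.

\begin{lem}\label{key}
Let $a\in\Rz^n$, let $V$ be a linear subspace, and let $p\in\conv m(a)$ satisfy $P_Vp\notin P_Vm(a)$. Put
$$g(x):=f(x)-f(a)-\langle x-a,p\rangle.$$
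Then there is $\delta>0$ such that for every $z$ close enough to $a$ there exists
$$x\in M_X\cap(z+V)\qquad\text{with}\qquad \delta\|x-z\|\leq g(z).$$
\end{lem}

\begin{proof}
The function $g$ is continuous, vanishes at $a$, and is nonnegative by \eqref{sub}. By the compactness of $m(a)$ and upper semi-continuity, there are $\delta>0$ and a neighbourhood $N$ of $a$ such that
\begin{equation}\label{gap}
\|P_V(y-p)\|>\delta\qquad\text{whenever } x\in N \text{ and } y\in m(x).
\end{equation}
As $g\geq0$, the function $g+\delta\|\cdot-z\|$ attains its minimum over $z+V$ at some point $x$. Comparison with the value at $z$ gives $\delta\|x-z\|\leq g(z)$. In particular, $x\in N$ if $z$ is close enough to $a$.

Suppose that $x\notin M_X$, say $m(x)=\{y\}$, and put $u:=P_V(y-p)$. For $t>0$ choose $y_t\in m(x-tu)$; then $y_t\to y$ as $t\to0^+$. Using first \eqref{sub} at the point $x-tu\in z+V$, and then the minimality of $x$ and the triangle inequality, we obtain
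$$t\langle u,y_t-p\rangle\leq g(x)-g(x-tu)\leq\delta t\|u\|.$$
Dividing by $t$ and letting $t\to0^+$ yields $\|u\|^2=\langle u,y-p\rangle\leq\delta\|u\|$, which contradicts \eqref{gap}.
\end{proof}

For $y\in m(a)$ we have $\|a+v-y\|^2=\|v\|^2+d(a)^2-2\langle v,y-a\rangle$. Hence $a+v\in M_{m(a)}$ if and only if $\langle v,\cdot\rangle$ attains its maximum over $m(a)$ at more than one point.

\begin{thm}\label{cone}
For every $a\in\overline{M_X}$ we have $M_{m(a)}-a\subset C_aM_X$.
\end{thm}

\begin{proof}
Let $a+v\in M_{m(a)}$, and let $p$ be the midpoint of two distinct points at which $\langle v,\cdot\rangle$ attains its maximum over $m(a)$. It lies strictly inside $\mathbb{S}(a,d(a))$, so $p\notin m(a)$ and Lemma~\ref{key} applies with $V=\Rz^n$. For $t>0$ choose $y_t\in m(a+tv)$. By \eqref{sub} at the point $a+tv$,
$$0\leq g(a+tv)\leq t\langle v,y_t-p\rangle.$$
Every cluster point $y$ of $y_t$ as $t\to0^+$ lies in $m(a)$, and so satisfies $\langle v,y-p\rangle\leq0$. Thus $g(a+tv)=o(t)$. The lemma with $z=a+tv$ now provides points $x_t\in M_X$ with $\|x_t-a-tv\|=o(t)$, that is, $(x_t-a)/t\to v$.
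\end{proof}

The case of equality from \cite[Corollary~2.6]{Bialozyt} is just as quick.

\begin{cor}
If $a\in M_X$ and there is $r>0$ such that $\diam m(x)>r$ for all $x\in M_X$ near $a$, then $C_aM_X=M_{m(a)}-a$.
\end{cor}

\begin{proof}
Let $(x_\nu-a)/t_\nu\to v$, where $x_\nu\in M_X$ and $t_\nu\to0^+$. For large $\nu$ choose $y_\nu,y'_\nu\in m(x_\nu)$ more than $r$ apart. Along a subsequence they converge to distinct points $y,y'\in m(a)$. For any $q\in m(a)$, inequality \eqref{mon} gives $\langle x_\nu-a,y_\nu-q\rangle\geq0$, whence $\langle v,y\rangle\geq\langle v,q\rangle$. The same holds for $y'$, so $a+v\in M_{m(a)}$. The other inclusion is Theorem~\ref{cone}.
\end{proof}

\section{The dimension of a medial axis}

Put $h(x):=\dim\aff m(x)$, so that $M_X=\{h\geq1\}$. We begin with the classical upper bound. Its proof, from \cite{AlbertiAmbrosio}, uses Minty's parametrisation of a monotone relation \cite{Minty}.

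\begin{lem}\label{upper}
For $\ell=1,\ldots,n$ we have $\dim\{h\geq\ell\}\leq n-\ell$.
\end{lem}

\begin{proof}
For $p\in\conv m(x)$ and $p'\in\conv m(x')$, inequality \eqref{mon} gives $\|x'-x\|\leq\|(x'+p')-(x+p)\|$. Therefore $\pi(x+p):=x$ is a well-defined $1$-Lipschitz map on the union $Z$ of the sets $x+\conv m(x)$.

Let $R$ be the set of points with at least $\ell$ rational coordinates. It is a countable union of affine subspaces of dimension $n-\ell$. If $h(x)\geq\ell$, then the projection of the convex set $x+\conv m(x)$ to some $\ell$ coordinates has nonempty interior, so this set meets $R$. Hence $\{h\geq\ell\}\subset\pi(Z\cap R)$, and the bound follows.
\end{proof}

The lower bounds for $M_X$ and for $m(a)$ will both come from the following consequence of Lemma~\ref{key}.

\begin{lem}\label{shadow}
Let $U$ be an open set and $V$ a linear subspace such that $\dim(M_X\cap U)<n-\dim V$. Then $P_Vm(a)$ is convex for every $a\in M_X\cap U$.
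\end{lem}

\begin{proof}
Otherwise there is $p\in\conv m(a)$ with $P_Vp\notin P_Vm(a)$. Since $g(z)\to0$ as $z\to a$, Lemma~\ref{key} shows that $z+V$ meets $M_X\cap U$ for all $z$ near $a$. The projection of $M_X\cap U$ to $V^\perp$ then has nonempty interior in $V^\perp$, so $\dim(M_X\cap U)\geq n-\dim V$, a contradiction.
\end{proof}

We can now prove the dimension formula in its general form.

\begin{thm}\label{main}
Let $X\subset\Rz^n$ be nonempty and closed, and let $U$ be an open set meeting $M_X$. Then
$$\dim(M_X\cap U)+\min_{a\in M_X\cap U}\dim m(a)=n-1.$$
The minimum is attained, and both summands are integers.
\end{thm}

\begin{proof}
Choose $b\in M_X\cap U$ for which $\ell:=h(b)\geq1$ is least. We show that the two summands are $n-\ell$ and $\ell-1$.

Lemma~\ref{upper} gives $\dim(M_X\cap U)\leq n-\ell$. Let $V$ be the $\ell$-dimensional linear subspace parallel to $\aff m(b)$. Then $P_Vm(b)$ is a translate of $m(b)$. It is not convex, because it lies on a sphere and has more than one point. By Lemma~\ref{shadow}, $\dim(M_X\cap U)=n-\ell$.

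Now take any $a\in M_X\cap U$. As $h(a)\geq\ell$, the linear subspace parallel to $\aff m(a)$ contains a linear subspace $W$ of dimension $\ell-1$. The set $P_Wm(a)$ affinely spans $W$, and it is convex by Lemma~\ref{shadow}, since $n-\ell<n-\dim W$. It therefore has nonempty interior in $W$, and so $\dim m(a)\geq\ell-1$. Equality holds for $a=b$, because $m(b)$ lies in the $(\ell-1)$-dimensional sphere $\mathbb{S}(b,d(b))\cap\aff m(b)$.
\end{proof}

The choice $U=\Rz^n$ gives the global formula of \cite[Corollary~3.8]{Bialozyt}. Shrinking $U$ to a point gives \cite[Theorem~3.6]{Bialozyt}, now for every closed set.

\begin{cor}\label{local}
For real $k\geq0$ put $M^k:=\{x\in M_X\mid\dim m(x)=k\}$. Then for every $a\in\overline{M_X}$,
$$\dim_aM_X+\min\{k\mid a\in\overline{M^k}\}=n-1.$$
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to open balls $U$ centred at $a$. The minimum there is an integer, at most $n-1$, which does not decrease as $U$ shrinks. So it has the same value $k_0$ for all small balls. Each of them meets $M^{k_0}$, misses $M^k$ for all $k<k_0$, and satisfies $\dim(M_X\cap U)=n-1-k_0$.
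\end{proof}

\begin{ex}
Let $X$ be a Cantor set in the unit circle of $\Rz^2$. Then $m(0)=X$ can have any dimension in $[0,1]$. The medial axis is the countable union of the rays from $0$ through the midpoints of the complementary arcs, and each of its points other than $0$ has exactly two closest points. At $a=0$, Corollary~\ref{local} reads $1+0=1$, whatever the value of $\dim m(0)$.
\end{ex}

It remains to recover the statement about generic points, which is phrased in terms of cells. Assume that $X$ is definable in an o-minimal expansion of the real field. Then so is $\Gamma:=\{(x,y)\mid x\in M_X,\ y\in m(x)\}$. Let $\mathcal{D}$ be a cylindrical definable cell decomposition of $\Rz^n\times\Rz^n$ adapted to $\Gamma$, meaning that $\Gamma$ is a union of its cells. We use two basic properties of cells \cite[Chapter~3]{vdD}. The projections of the cells of $\mathcal{D}$ to the first factor form a cell decomposition $\mathcal{C}$ of $\Rz^n$. If $D\in\mathcal{D}$ projects onto $C$, then every fibre $D_x$ with $x\in C$ is a cell of dimension $\dim D-\dim C$.

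\begin{dfn}[{\cite[Definition~3.1]{Bialozyt}}]
A point $a\in M_X$, lying in the cell $C\in\mathcal{C}$, is \emph{interior with respect to $\mathcal{D}$} if $M_X$ and $C$ coincide in a neighbourhood of $a$.
\end{dfn}

\begin{cor}\label{generic}
If $a\in M_X$ is interior with respect to $\mathcal{D}$, then
$$\dim_aM_X+\dim m(a)=n-1.$$
\end{cor}

\begin{proof}
For $x\in C$, the set $m(x)$ is the union of the fibres $D_x$ of the finitely many cells $D\subset\Gamma$ that project onto $C$. Hence $\dim m$ is constant on $C$, and so on $M_X$ near $a$. The minimum in Corollary~\ref{local} is therefore $\dim m(a)$.
\end{proof}

\end{document}
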